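\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\oBun}{\overline{\mathrm{Bun}}}
\newcommand{\tBun}{\widetilde{\mathrm{Bun}}}
\newcommand{\Dmod}{\operatorname{D-mod}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Heis}{\mathrm{Heis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
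\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[D-modules on $\Bun_P$ and its compactifications]{Compact generation of D-modules on $\Bun_P$ and on Drinfeld's compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld and Gaitsgory proved that the category of D-modules on $\Bun_G$ is compactly generated. They asked whether the same holds for $\Bun_P$, for Drinfeld's compactifications $\oBun_B$, $\oBun_P$, $\tBun_P$, and for non-reductive structure groups. We show that the answer is negative in each case. Over $\CC$, for every curve and every almost simple simply connected group $G$, we list the parabolic subgroups for which compact generation holds. For $\oBun_B$, where a positive answer was expected, it holds only if $G$ is $\SL_2$ or $\SL_3$. Outside our list the category is not even dualizable. The obstruction comes from nearby cycles and is computed with Euler characteristics.
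\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected projective curve over $\CC$, and let $G$ be a reductive group. On a quasi-compact stack with affine stabilizers, the DG category of D-modules is compactly generated \cite{DG13}. The stack $\Bun_G$ of $G$-bundles on $X$ is not quasi-compact, but Drinfeld and Gaitsgory \cite{DG15} proved that $\Dmod(\Bun_G)$ is compactly generated all the same. This is one of the foundations of the geometric Langlands correspondence. More precisely, they showed that $\Bun_G$ is \emph{truncatable}: it is covered by quasi-compact open substacks $j:U\to\Bun_G$ for which $j_!$ is defined on all of $\Dmod(U)$. For any stack $Y$ with affine stabilizers,
\begin{equation}\label{eq:implications}
Y\text{ truncatable}\ \Rightarrow\ \Dmod(Y)\text{ compactly generated}\ \Rightarrow\ \Dmod(Y)\text{ dualizable}.
\end{equation}

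Geometric Eisenstein series for a parabolic subgroup $P$ are defined using $\Bun_P$ and its two Drinfeld compactifications $\oBun_P$ and $\tBun_P$ \cite{BG02}. The compactifications coincide when $P$ is a Borel subgroup $B$. In \cite[\S0.4]{DG15}, Drinfeld and Gaitsgory pose two questions.
\begin{enumerate}
\item Do compact generation and truncatability hold for $\oBun_B$, $\Bun_P$, $\oBun_P$ and $\tBun_P$?
\item Is $\Dmod(\Bun_H)$ compactly generated for every connected affine group $H$?
\end{enumerate}
They write that they are ``quite confident'' of a positive answer for $\oBun_B$. The present paper answers both questions.

\subsection{Main results}

Let $G$ be almost simple and simply connected. The genus of $X$ is arbitrary. Parabolic subgroups of $\SL_n$ are named by the sizes of their blocks. The following classification combines Theorems \ref{t:criterion}, \ref{t:negative} and \ref{t:positive}.

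\begin{theorem}\label{t:main}
Let $P\ne G$, and let $Y$ be $\Bun_P$, $\oBun_P$ or $\tBun_P$. Then the three properties in \eqref{eq:implications} are equivalent. They hold exactly in the following cases.
\begin{enumerate}[label=(\roman*)]
\item $Y=\Bun_P$, and either $P=B$, or $G=\SL_n$ and $P$ has type $(1,\dots,1,m)$ or $(m,1,\dots,1)$.
\item $Y=\oBun_P$, and either $G=\SL_n$ and $P$ has type $(1,n-1)$ or $(n-1,1)$, or $G=\SL_3$ and $P=B$.
\item $Y=\tBun_P$, $P=B$, and $G$ is $\SL_2$ or $\SL_3$.
\end{enumerate}
\end{theorem}

The theorem concerns the whole stack $Y$. In the negative cases we do not claim that the properties fail on every connected component.

\begin{corollary}
The category $\Dmod(\oBun_B)$ is compactly generated if and only if $G$ is $\SL_2$ or $\SL_3$.
\end{corollary}

Taking the Siegel parabolic of $\Sp_4$ settles the second question.

\begin{corollary}
For $H=\GL_2\ltimes\Sym^2(\CC^2)$ and any curve, $\Dmod(\Bun_H)$ is neither compactly generated nor dualizable.
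\end{corollary}

The negative results come from a general necessary condition (Theorem \ref{t:criterion}).

\begin{theorem}
Assume that $\Dmod(Y)$ is dualizable. Let $\varphi_t$, $t\in\Gm$, be a constructible family of functions on $Y$, all supported in one quasi-compact open substack. Then its Verdier specialization at $t=0$ is also supported in a quasi-compact open substack.
\end{theorem}

Failure of this condition is transported by Radon transforms and by torus localization. For $\Bun_P$, this reduces the problem to six parabolic subgroups of $\SL_4$, $\Sp_4$ and $G_2$. Each of them is handled by a computation with rank two bundles.

The closest earlier work concerns level structures, the subject of two other questions in \cite[\S0.4]{DG15}. Nam \cite{Nam24} proved compact generation at Iwahori level. Kashyap \cite{Kas26} proved that compact generation and dualizability fail at principal level along a divisor $D\neq0$ with $2g-2+\deg D>0$. His obstruction is the rank of a D-module over the skew field of differential operators. Like him, we test dualizability with compact morphisms, but the obstruction is different. The first schemes for which compact generation fails appear in \cite[\S12]{DG15}. Our positive results apply the contraction principle of \cite{DG15}, and the charts given by opposite parabolic reductions are taken from that paper.

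\subsection*{Overview}
In Section \ref{s:notation}, we fix notation and recall Verdier specialization.

In Section \ref{s:criterion}, we prove the necessary condition and explain how to move it between stacks.

In Section \ref{s:rank2}, we show that it fails for rank two bundles with certain data at three points.

In Section \ref{s:small}, we treat the six parabolic subgroups of small rank.

In Sections \ref{s:negative} and \ref{s:positive}, we prove the negative and the positive halves of Theorem \ref{t:main}.

\section{Specialization of functions and notation}\label{s:notation}

We use the following conventions.
\begin{itemize}
\item $g$ is the genus of $X$ and $\Omega$ is its canonical bundle.
\item $x_0,x_1,x_2,x_3$ are distinct points of $X$, and $\Delta=x_0+x_1+x_2$.
\item $T\subset B\subset P$ are a maximal torus, a Borel subgroup and a parabolic subgroup of $G$. The Levi subgroup of $P$ containing $T$ is $M$, and $\Phi_M$ is its root system.
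\item Stacks are algebraic and locally of finite type over $\CC$. They have affine diagonal and are countable unions of quasi-compact open substacks.
\item A set of points of a stack is \textbf{bounded} if it lies in a quasi-compact open substack.
\item A condition such as $\det V\simeq\delta$ defines a closed substack. The isomorphism is not part of the data.
\item Functions are constructible and take rational values. Integrals are taken with respect to the compactly supported Euler characteristic $\chi$, and $f_*$ is integration along the fibers of $f$.
\end{itemize}

A \textbf{family} on $Y$ is a function $\varphi$ on $Y\times\Gm$. We write $\varphi_t=\varphi(-,t)$. Its \textbf{specialization} $\psi\varphi$ is a function on $Y$ \cite{Ver81}. If $\varphi$ is the stalkwise Euler characteristic of a complex, then $\psi\varphi$ is that of its nearby cycles at $t=0$. On a scheme or an algebraic space,
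\begin{equation}\label{eq:milnor}
\psi\varphi(y)=\int_{B_\epsilon(y)}\varphi_t,\qquad 0<|t|\ll\epsilon\ll1,
\end{equation}
where $B_\epsilon(y)$ is a closed ball, or a product of closed balls, in local coordinates. The operator $\psi$ commutes with smooth pullback, so it is defined on stacks. It also commutes with pushforward along proper representable maps.

\begin{definition}
A family is \textbf{bounded} if the supports of all $\varphi_t$ lie in one bounded set. A bounded family $\varphi$ \textbf{leaks} if the support of $\psi\varphi$ is unbounded. A stack is \textbf{leaky} if it carries such a family.
\end{definition}

\begin{lemma}\label{l:rules}\
\begin{enumerate}[label=(\roman*)]
\item If $\Gm$ acts on an algebraic space $S$ and every $\varphi_t$ is invariant, then $(\psi\varphi)|_{S^{\Gm}}=\psi(\varphi|_{S^{\Gm}})$.
\item Let $f$ be a function on a vector bundle $E\to S$. If $\varphi_t(e)=f(te)$, then $\psi\varphi(0_s)=f(0_s)$.
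\item If instead $\varphi_t(e)=f(e/t)$, then $\psi\varphi(0_s)=\int_{E_s}f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). In \eqref{eq:milnor}, choose a ball invariant under the unit circle. The orbits which are not points have Euler characteristic zero.

(ii). This is a standard property of specialization to the normal cone \cite{Ver83}. By \eqref{eq:milnor}, we integrate $f$ over $B_\epsilon(s)\times\{|e|\le\epsilon|t|\}$. For small $t$, semialgebraic triviality reduces this to the integral over $B_\epsilon(s)\times\{0\}$, which is $f(0_s)$.

(iii). Extend $\varphi$ by zero to $\PP(E\oplus\cO)$. Rescaling $t$ does not change $\psi\varphi$, so $\psi\varphi$ is invariant under homotheties. It vanishes at infinity, by (ii) applied to the line bundle $\PP(E\oplus\cO)\setminus0\to\PP(E)$. Hence $\psi\varphi(0_s)$ is the integral of $\psi\varphi$ over the projective fiber. By properness, this integral is $\int_{E_s}f$.
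\end{proof}

\section{An obstruction to dualizability}\label{s:criterion}

\subsection{The criterion}

\begin{theorem}\label{t:criterion}
If $Y$ is leaky, then $\Dmod(Y)$ is not dualizable.
\end{theorem}

\begin{proof}
Assume that $\Dmod(Y)$ is dualizable. Let $f:S\to Y\times\Gm$ be a map from a scheme of finite type, and let $\cN=f_!\CC_S$, viewed as a regular holonomic complex. In the first two steps we show that the stalks of the nearby cycles $\Psi\cN$ vanish outside a bounded set.

\textbf{Step 1.} The category $\mathcal C=\Dmod(Y)\otimes\Dmod(\AA^1)\otimes\CC[s]\text{-mod}$ of D-modules on $Y\times\AA^1$ with coefficients in $\CC[s]$ is dualizable. Let $j:Y\times\Gm\to Y\times\AA^1$ be the inclusion, and put
\[
\cM=j_*(\cN[s]t^s)\in\mathcal C.
\]
The object $\cN$ is compact, because $\Hom(\cN,-)=\Hom(\CC_S,f^!-)$. Tensoring with $t^s$ is an equivalence, so $j^*\cM$ is compact as well.

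A dualizable category is a retract of a compactly generated one, by continuous functors \cite[Proposition D.7.3.1]{Lur18}. Write the image of $\cM$ there as a filtered colimit of compact objects, and apply the retraction. We get $\cM=\operatorname{colim}\mathcal A_i$, where every composite $\mathcal A_i\to\cM\to\bigoplus_n\mathcal Z_n$ factors through a finite subsum. Since $j^*\cM$ is compact, one of the maps $a:\mathcal A_i\to\cM$ has a section over $t\ne0$. Let $u:\cM\to\mathcal Q$ be the map to the cone of $a$. Then $j^*u=0$.

We claim that there is a quasi-compact open $W\subset Y$ such that
\begin{equation}\label{eq:factor}
\text{every map from $\cM$ to an object vanishing on $W\times\AA^1$ factors through $u$.}
\end{equation}
Otherwise, choose an increasing exhaustion $W_n$ of $Y$ and maps $v_n:\cM\to\mathcal Z_n$ such that $v_na\neq0$ and $\mathcal Z_n$ vanishes on $W_n\times\AA^1$. The sum $\bigoplus\mathcal Z_n$ is locally finite, so it is also the product. Thus the $v_n$ define a map $\cM\to\bigoplus\mathcal Z_n$ whose composite with $a$ has infinitely many nonzero components. This is a contradiction.

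\textbf{Step 2.} Fix $y\notin W$ and $\alpha\in\CC$. Pull everything back to an affine smooth chart $Y'\to Y$ with a point $y'$ over $y$, keeping the same names. Let $\delta_m$ be the delta-module at $(y',0)$, with $s$ acting by $m\in\CC$. By \eqref{eq:factor} and adjunction, every map $\cM\to\delta_m[k]$ factors through $u$.

Let $R_n$ be obtained from $\CC[s]$ by inverting $s-c$ for all $c\notin\alpha-n-\ZZ_{\ge0}$. Then $\bigcup_nR_n=\CC(s)$. We apply the $b$-function lemma to the cohomology modules of $\cN$; see \cite{Ber72} and \cite[\S3]{Gin86}. It gives two facts.
\begin{itemize}
\item For large $n$, the complex $\cM\otimes R_n$ has coherent cohomology over $\mathcal D\otimes R_n$. Hence it is compact, since $Y'$ is a scheme.
\item The complex $\cM\otimes\CC(s)$ is the $!$-extension of its restriction to $t\ne0$.
\end{itemize}
The second fact and $j^*u=0$ give $u\otimes\CC(s)=0$. By the first fact, $u\otimes R_n=0$ for some $n$. For $m=\alpha-n$, the object $\delta_m$ is an $R_n$-module. Therefore all maps $\cM\to\delta_m[k]$ vanish.

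This says that $\cM/(s-m)\simeq j_*(\cN t^\alpha)$ has zero $*$-stalk at $(y',0)$. Up to a shift, that stalk is the cone of $\mathsf T-e^{\pm2\pi i\alpha}$ on $(\Psi\cN)_y$, where $\mathsf T$ is the monodromy. Since $\alpha$ was arbitrary, $(\Psi\cN)_y=0$.

\textbf{Step 3.} By \cite[Proposition 3.5.9]{Kre99}, a bounded family is a finite combination of indicator functions of locally closed substacks $\iota:\Sigma\to Y\times\Gm$ of the form $\Sigma=S/\GL_r$, with $S$ a scheme of finite type. For this $S$, the complex $\cN$ has a finite filtration with quotients $\iota_!\CC_\Sigma\otimes H^i_c(\GL_r)[-i]$. If $(\Psi\iota_!\CC_\Sigma)_y$ is nonzero with top degree $d$, then $(\Psi\cN)_y$ is nonzero in degree $d+2r^2$. So $\psi1_\Sigma$ has bounded support, and $Y$ is not leaky.
\end{proof}

\subsection{Transfer of leaking families}

\begin{lemma}\label{l:transfer}
Let $f:Y'\to Y$ be quasi-compact.
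\begin{enumerate}[label=(\roman*)]
\item If $f$ is a locally closed embedding and $Y'$ is leaky, then $Y$ is leaky.
\item If $f$ is smooth and surjective and $Y$ is leaky, then $Y'$ is leaky. The converse holds if $f$ is moreover bijective on isomorphism classes of $\CC$-points.
\item If $f$ is proper and representable, then every bounded family $\varphi$ supported in the image of $f$ equals $f_*\varphi'$ for a bounded family $\varphi'$. If $\varphi$ leaks, so does $\varphi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend by zero. For (ii), pull back; in the bijective case, pullback identifies the functions on the two stacks.

For (iii), let $\Sigma\subset Y\times\Gm$ be irreducible, quasi-compact, locally closed and contained in the image. Choose a closed point of the preimage of the generic point of $\Sigma$, and let $\Sigma'$ be its closure over $\Sigma$. The geometric generic fiber of $\Sigma'\to\Sigma$ is a finite union of complete homogeneous spaces of an affine group, so it has positive Euler characteristic. Thus $f_*1_{\Sigma'}$ is a nonzero constant on a dense open subset of $\Sigma$. Noetherian induction produces $\varphi'$. The last assertion follows from $\psi\varphi=f_*\psi\varphi'$.
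\end{proof}

We use (i) and (ii) below without comment. The next lemma uses the Radon transform \cite{Bry86}. For a vector bundle $\cE$ on $X\times Y$, let $\mathbf T(\cE)\to Y$ be the stack of $\cE_y$-torsors. Let $\mathbf P(\cE)\to Y$ be the stack of lines in $H^0(X,\cE_y^*\otimes\Omega)$.

\begin{lemma}\label{l:radon}
If $\mathbf P(\cE)$ is leaky, then $\mathbf T(\cE)$ is leaky.
\end{lemma}

\begin{proof}
For a function $f$ on $\mathbf P(\cE)$ and $e\in H^1(X,\cE_y)$, use Serre duality to set
\[
Rf(y,e)=\int_{\{[\xi]:\ \langle\xi,e\rangle\ne0\}}f(y,\xi).
\]
Locally on $Y$, represent $R\Gamma(X,\cE)$ by a map of vector bundles $E^0\to E^1$. Then $E^1$ is a smooth cover of $\mathbf T(\cE)$, and $\mathbf P(\cE)$ is closed in $\PP((E^1)^*)$. The operator $R$ is the difference of the operators given by the product $\PP((E^1)^*)\times_YE^1$ and by the incidence variety. Both correspondences are smooth over the first factor and proper over the second. Hence $R$ commutes with $\psi$.

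The set $\{e:\langle\xi_0,e\rangle=1,\ \langle\xi,e\rangle\neq0\}$ has Euler characteristic $1$ if $[\xi]=[\xi_0]$ and $0$ otherwise. So $f(y,\xi_0)=\int_{\langle\xi_0,e\rangle=1}Rf(y,e)$, and $R$ is injective over each $y$. Both stacks are quasi-compact over $Y$, so $R$ takes leaking families to leaking families.
\end{proof}

Now let $H$ be $P$ or $M$. Let $D$ be an effective divisor, possibly zero, and let $K\subset H(\cO_D)$ be a closed subgroup containing $T(\cO_D)$. We write $\Bun_{H,K}$ for the stack of $H$-bundles with a reduction to $K$ over $D$.

\begin{lemma}\label{l:levi}
Let $L\supset T$ be any Levi subgroup of $G$, with derived group $L'$. Put $H'=H\cap L'$ and $K'=K\cap H'(\cO_D)$. If $\Bun_{H',K'}$ is leaky, then $\Bun_{H,K}$ is leaky.
\end{lemma}

\begin{proof}
Put $H_L=H\cap L$ and $K_L=K\cap H_L(\cO_D)$. The stack $\Bun_{H',K'}$ is an $L/L'$-torsor over the closed substack of $\Bun_{H_L,K_L}$ where the induced $L/L'$-bundle is trivial. This torsor is bijective on points, because the center of $L$ acts by automorphisms and surjects onto $L/L'$. Hence some connected component $Y^0$ of $\Bun_{H_L,K_L}$ carries a leaking family $\varphi^0$. Let $a:Y^0\to\Bun_{H,K}$ be the extension of structure group.

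Write $L$ as the centralizer of a cocharacter $\nu$ of $T$. Let $\mathfrak n\subset\mathfrak g$ be the sum of the positive weight spaces of $\nu$, and let $Q$ be the parabolic subgroup normalizing $\mathfrak n$. Twist $Y^0$ and $\varphi^0$ by $\nu(A)$, where $A$ is a line bundle of large degree. Then, for every $F$ in the support of some $\varphi^0_t$, the Harder--Narasimhan slopes of $\mathfrak n_F$ all exceed those of $\mathfrak g_F/\mathfrak n_F$. So $\mathfrak n_F$ is the only subbundle of $\mathfrak g_F$ with its rank and degree.

If $F'\in Y^0$, any isomorphism $a(F')\simeq a(F)$ must therefore send $\mathfrak n_{F'}$ to $\mathfrak n_F$. Thus it respects the reductions to $H\cap Q$ and $K\cap Q(\cO_D)$. The projection $Q\to L$ is a limit of conjugations by $\nu$, so it maps these groups onto $H_L$ and $K_L$. Applying it gives $F'\simeq F$. Consequently, there is a bounded family $\varphi$ on $\Bun_{H,K}$ with $a^*\varphi=\varphi^0$: set $\varphi_t(a(F))=\varphi^0_t(F)$ and extend by zero.

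Next, $a^*$ commutes with $\psi$. Over a bounded open set, the $H$-bundles trivialized along a large divisor $D'\ge D$ form an algebraic space, smooth over $\Bun_{H,K}$. Let $\Gm$ act on the trivialization through $\nu$. A fixed point is a bundle with a $\Gm$-action given by $\nu$ along $D'$. This is the same as an $H_L$-bundle trivialized along $D'$. So the fixed locus is a smooth chart of $\Bun_{H_L,K_L}$, and Lemma \ref{l:rules}(i) applies.

It remains to see that $a$ takes unbounded sets to unbounded sets. The stack $Y^0$ is quasi-compact over a component of $\Bun_{M\cap L}$. The adjoint bundle of an $(M\cap L)$-bundle is a direct summand of that of the induced $M$-bundle. So if the points $a(F)$ are bounded, then so are the points $F$.
\end{proof}

\section{Computations in rank two}\label{s:rank2}

For a line bundle $\delta$ of even degree, let $\Par_\delta$ be the stack of rank two bundles $V$ with $\det V\simeq\delta$, together with lines $\ell_i\subset V_{x_i}$ for $i=0,1,2$. Tensoring with a square root of $\delta$ identifies $\Par_\cO$ with $\Par_\delta$, so we compute with $\delta=\cO$. Consider the point
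\[
p=\bigl(\cO^2;\ \ell_0=\CC(1,1),\ \ell_1=\CC(1,0),\ \ell_2=\CC(0,1)\bigr).
\]
Its only automorphisms are scalars.

\subsection{Counting line subbundles}

For a line bundle $N$ and $J\subset\{0,1,2\}$, let $S_J(N)$ be the variety of subbundles of $\cO^2$ which are isomorphic to $N$ and pass through $\ell_i$ exactly for $i\in J$. Put
\[
\sigma(N)=\chi(S_{\{0\}}(N)),\qquad z_n=\int_{\Pic^{-n}(X)}\sigma,\qquad Z(u)=\sum_{n\ge0}z_nu^n.
\]

\begin{lemma}\label{l:count}\
\begin{enumerate}[label=(\roman*)]
\item If $\deg N<0$ and $0\in J$, then $\chi(S_J(N))=(-1)^{|J|-1}\sigma(N)$.
\item $Z(u)$ is a rational function with a pole at $u=1$. In particular, each of the sequences $z_n$ and $z_n+z_{n-1}$ has infinitely many nonzero terms.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). For $i\notin J$, the union $S_J(N)\sqcup S_{J\cup\{i\}}(N)$ involves no condition at $x_i$. The torus preserving the other two lines acts on it without fixed points. So its Euler characteristic is zero.

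(ii). Let $\bar z_n$ be the Euler characteristic of the space of pairs $(D_1,D_2)$ of linearly equivalent effective divisors of degree $n$ with $x_0,x_2\notin D_1$ and $x_0,x_1\notin D_2$. Sending a subbundle to the divisors of its two coordinates identifies the space counted by $z_n$ with the pairs having disjoint supports. The common part of a general pair is an arbitrary effective divisor on $X\setminus\Delta$. Since $\chi(X\setminus\Delta)=-(2g+1)$, we get
\[
\sum_{n\ge0}\bar z_nu^n=(1-u)^{2g+1}Z(u).
\]
A line bundle of degree $n\ge2g+1$ is very ample. In its linear system, $D_1$ ranges over the complement of two distinct hyperplanes, independently of $D_2$. So $\bar z_n=0$ for such $n$. As $\bar z_0=1$, the left side is a nonzero polynomial of degree at most $2g$. It is not divisible by $(1-u)^{2g+1}$.
\end{proof}

\subsection{Two line bundles}

Consider the total spaces of the line bundles
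\[
\Lambda=\Hom(\ell_0,V_{x_0}/\ell_0),\qquad \Lambda'=\Hom(\ell_0,\ell_1)
\]
over $\Par_\cO$. In either one, choose a nonzero vector $\lambda_p$ over $p$, and let $\varphi_t$ be the indicator function of the point $(p,t\lambda_p)$. This is a bounded family.

Let $\deg N<-g$. Denote by $y_{N,J}$ the bundle $N\oplus N^{-1}$ with $\ell_i=N_{x_i}$ for $i\in J$ and $\ell_i=N^{-1}_{x_i}$ for $i\notin J$. Let $w$ be the weight of $\operatorname{Aut}(N)=\Gm$ on the fiber of our line bundle at $y_{N,J}$. For $\Lambda$, we have $w=-1$ if $0\in J$ and $w=1$ otherwise. For $\Lambda'$ and $J=\{0\}$, we have $w=-1$.

\begin{proposition}\label{p:linebundle}
We have
\[
\psi\varphi(y_{N,J},\lambda)=
\begin{cases}
\chi(S_J(N)),&\lambda\ne0\text{ and }w=-1,\\
0,&\lambda=0\text{ or }w=1.
\end{cases}
\]
In particular, the complement of the zero section in $\Lambda'$ is leaky.
\end{proposition}

\begin{proof}
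By Lemma \ref{l:rules}(iii), the restriction of $\psi\varphi$ to the zero section is the indicator function of $p$. This settles the case $\lambda=0$.

Let $R_J$ classify points of $\Par_\cO$ with a line subbundle $N$ of the given degree, passing through $\ell_i$ exactly for $i\in J$. The map $R_J\to\Par_\cO$ is smooth, since $H^1(N^{-2}(-\sum_{i\in J}x_i))=0$. The stack $R_J$ is a vector bundle over the stack of pairs $(N,N')$, where $N'=V/N\simeq N^{-1}$. Its fiber is
\[
E=H^1\Bigl(X,\ N\otimes N'^{-1}\bigl(-\sum_{i\notin J}x_i\bigr)\Bigr),
\]
and the zero vector maps to $y_{N,J}$. The pullbacks of $\Lambda$ and $\Lambda'$ to $R_J$ come from the stack of pairs.

An automorphism $c$ of $N$ identifies $(e,\lambda)$ with $(ce,c^w\lambda)$. For $w=\pm1$, this gives
\[
\varphi_t(e,\lambda)=\varphi_1(e,\lambda/t)=\varphi_1(t^we,\lambda).
\]
If $w=1$, Lemma \ref{l:rules}(ii) gives $\psi\varphi(0,\lambda)=\varphi_1(0,\lambda)=0$.

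If $w=-1$, Lemma \ref{l:rules}(iii) gives the Euler characteristic of $\{e\in E:(e,\lambda)\simeq(p,\lambda_p)\}$. A subbundle in $S_J(N)$ determines a pair $(e,\lambda)$ up to the action of $c$, and exactly one representative has the prescribed $\lambda\ne0$. So $S_J(N)$ maps onto this set. The map is injective because $p$ has only scalar automorphisms. This proves the formula, and Lemma \ref{l:count}(ii) gives the last assertion.
\end{proof}

\subsection{Hecke stacks}

Let $\Par^+_\delta$ be defined like $\Par_\delta$, with $\ell_0$ replaced by an ordered pair of distinct lines $\ell',\ell''\subset V_{x_0}$. For $\deg N<-g$, call a line in a fiber of $N\oplus N^{-1}$ \textbf{generic} if it differs from the fiber of $N^{-1}$.

\begin{corollary}\label{c:twolines}
There is a leaking family $\gamma$ on $\Par^+_\cO$ with the following values over $V=N\oplus N^{-1}$, $\deg N<-g$. If $\ell'$ and $\ell''$ are both generic and exactly $k$ of $\ell_1,\ell_2$ are generic, then $\psi\gamma=(-1)^{k+1}\sigma(N)$. If $\ell'$ or $\ell''$ is not generic, then $\psi\gamma=0$.
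\end{corollary}

\begin{proof}
Let $A$ be the endomorphism of $V_{x_0}$ acting by $1$ on $\ell'$ and by $-1$ on $\ell''$. Let $\pi:Y\to\Par^+_\cO$ be the $\PP^1$-bundle of all lines $\ell_0\subset V_{x_0}$. The map $\ell_0\to V_{x_0}/\ell_0$ induced by $A$ defines $\kappa:Y\to\Lambda$. It lands in the zero section exactly when $\ell_0\in\{\ell',\ell''\}$. It is smooth, because the function $c$ has no critical points on the quadric $a^2+bc=1$.

Put $\gamma=\pi_*\kappa^*\varphi$, so that $\psi\gamma=\pi_*\kappa^*\psi\varphi$. The automorphisms $1+h$ of $V$, with $h\in\Hom(N,N^{-1})$, take arbitrary upper unipotent values along $\Delta$; compare \cite[\S4.2]{KZ26} for general groups. So $(V,\ell_0,\ell_1,\ell_2)\simeq y_{N,J}$, where $J$ indexes the generic lines. By Proposition \ref{p:linebundle} and Lemma \ref{l:count}(i), we integrate the constant $(-1)^k\sigma(N)$ over the generic $\ell_0\notin\{\ell',\ell''\}$. This set is $\PP^1$ minus three points in the first case, and minus two points in the second. The family leaks by Lemma \ref{l:count}(ii).
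\end{proof}

For a line bundle $\delta$ of any degree, let $\Hk_\delta$ be the stack of inclusions $V\subset W$ of rank two bundles with $\det W\simeq\delta$ and $W/V\simeq\cO_{2\Delta}$.

\begin{corollary}\label{c:hecke}
The stack $\Hk_\delta$ is leaky.
\end{corollary}

\begin{proof}
Put $V^\natural=V+W(-\Delta)$. For $i=0,1,2$, the fiber $V^\natural_{x_i}$ contains two distinct lines: the image $\ell_i'$ of $V_{x_i}$, and the kernel $\ell_i''$ of the map to $W_{x_i}$. The bundle $V^\natural$ with these lines is equivalent to the datum $V\subset W$.

If $\deg\delta$ is odd, then $(V^\natural,\ell_0',\ell_0'',\ell_1'',\ell_2'')$ defines a map to $\Par^+_{\delta(-\Delta)}$. If $\deg\delta$ is even, let $V^\sharp$ agree with $W$ near $x_2$ and with $V^\natural$ elsewhere. We then use
\begin{equation}\label{eq:evenmap}
\Hk_\delta\to\Par^+_{\delta(-x_0-x_1)},\qquad (V\subset W)\mapsto\bigl(V^\sharp,\ \ell_0',\ \ell_0'',\ \ell_1'',\ \operatorname{im}(V^\natural_{x_2}\to W_{x_2})\bigr).
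\end{equation}
In both cases the map is smooth with fibers $\AA^2$.
\end{proof}

\section{Parabolic subgroups of small rank}\label{s:small}

This section proves the following statement, one case at a time.

\begin{theorem}\label{t:small}
The stack $\Bun_P$ is leaky if $P\subset\SL_4$ has type $(2,2)$ or $(1,2,1)$, and if $P$ is a maximal parabolic subgroup of $\Sp_4$ or $G_2$.
\end{theorem}

\subsection{The group $\SL_4$}

\textbf{Type $(2,2)$.} Here $\Bun_P=\mathbf T(\mathcal Hom(V',V))$ over the stack of pairs $(V,V')$ of rank two bundles with $\det V\otimes\det V'$ trivialized. The corresponding stack $\mathbf P$ classifies nonzero maps $V\to W:=V'\otimes\Omega$ up to scalars. Consider the locally closed substack where the cokernel is isomorphic to $\cO_{2\Delta}$ and $\det W\simeq\Omega(\Delta)$. These conditions are compatible with the triviality of $\det V\otimes\det V'$, and the substack maps smoothly onto $\Hk_{\Omega(\Delta)}$. We conclude by Corollary \ref{c:hecke} and Lemma \ref{l:radon}.

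\textbf{Type $(1,2,1)$.} Here $\Bun_P=\mathbf T(\mathcal Hom(E,\det E^{-1}))$ over the stack of rank three bundles $E$ with a rank two subbundle $V$. The stack $\mathbf P$ classifies nonzero maps $s:(\det E\otimes\Omega)^{-1}\to E$ up to scalars. Consider the locally closed substack where $E/V\simeq\cO$ and the projection of $s$ to $E/V$ has divisor $\Delta+x_3$. On it, $\det V\simeq\Omega^{-1}(\Delta+x_3)$ has even degree.

The pair $(E,s)$ is an extension of $\cO$ by $V$ with a splitting over $\cO(-\Delta-x_3)$. This is the same as an element
\[
(v_0,v_1,v_2,v_3)\in\Ext^1(\cO_{\Delta+x_3},V)\simeq\bigoplus_{i=0}^3V_{x_i},
\]
taken up to a common scalar. Where $v_0,v_1,v_2\neq0$, put $\ell_i=\CC v_i$ and define $\lambda:\ell_0\to\ell_1$ by $\lambda(v_0)=v_1$. This is a smooth surjection onto the complement of the zero section in $\Lambda'$. We conclude by Proposition \ref{p:linebundle} and Lemma \ref{l:radon}.

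\subsection{Binary forms}

Fix $d\in\ZZ$. Let $\Quad$ classify a rank two bundle $V$ of degree $d$, a line bundle $A$ of degree $d+1$, and a nonzero form $q:\Sym^2V\to A$. Let $\Quad^\circ$ be the open substack where $q$ is nonzero on every fiber and its discriminant is not identically zero. The divisor of the discriminant has degree two. Together with $A$, it gives a map
\[
\Quad^\circ\to\Bun_{\Gm}\times X^{(2)}.
\]
This map is smooth. Indeed, the discriminant is a smooth function on the nonzero binary quadratic forms, and its fibers are $\SL_2$-orbits. So the obstruction to lifting a deformation of $(A,\det V,\operatorname{disc}q)$ lies in $H^2(X,-)$ of the bundle of Lie algebras of stabilizers, which is zero. Passing from these data to $A$ and the divisor is smooth because squaring on $\Bun_{\Gm}$ is smooth.

Choose a local coordinate $f$ at $x_0$. Let $\varphi$ be the family on $\Quad^\circ$ given by the indicator function of the locus where the divisor is $x_0+x$ and $t=f(x)$. Here $x$ runs over a punctured Zariski neighborhood of $x_0$ on which $f$ is invertible. By smoothness, $\psi\varphi=1$ wherever the divisor is $2x_0$.

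The family $\varphi$ is bounded. If $q$ has an isotropic line subbundle, then the divisor of its discriminant is even. So on the support of $\varphi$, every line subbundle $N$ admits a nonzero map $N^2\to A$. This bounds $\deg N$.

On the other hand, take
\begin{equation}\label{eq:deepform}
V=V_+\oplus V_-,\qquad V_+\otimes V_-=A(-x_0),\qquad q=\begin{pmatrix}0&a\\a&b\end{pmatrix}.
\end{equation}
Here $a$ is the canonical section of $\cO(x_0)$, and $b\in H^0(A\otimes V_-^{-2})$ satisfies $b(x_0)\ne0$. Such points of $\Quad^\circ$ exist for all large $\deg V_+$, and their divisor is $2x_0$. Thus $\varphi$ leaks. The same argument applies with the isomorphism class of $A$ fixed.

\textbf{The Siegel parabolic of $\Sp_4$.} Here $\Bun_P=\mathbf T(\Sym^2V)$ over $\Bun_{\GL_2}$. In degree $d=2g-3$, the stack $\mathbf P$ is the locus $A\simeq\Omega$ in $\Quad$. We conclude by Lemma \ref{l:radon}.

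\textbf{The parabolic of $G_2$ whose Levi subgroup has a short root.} The quotient of $P$ by the center of its unipotent radical is $\GL_2\ltimes(\Sym^3\otimes\det^{-1})$. By Lemma \ref{l:radon}, it suffices to treat the stack $\mathbf P$ of nonzero cubic forms $\Sym^3V\to\det V\otimes\Omega$ up to scalars.

Let $\Quad'$ classify points of $\Quad$ with a nonzero map $s:V\to\det V\otimes\Omega\otimes A^{-1}$ up to scalars. The target of $s$ has degree $2g-3$. For $d\ll0$, the proper map $\Quad'\to\Quad$ is surjective by Riemann--Roch. Extend $\varphi$ by zero to $\Quad$, and lift it to a bounded family $\varphi'$ by Lemma \ref{l:transfer}(iii). Over each point \eqref{eq:deepform}, there is then some $s$ with $\psi\varphi'(V,q,s)\neq0$.

Multiplication $\mu(V,q,s)=(V,sq)$ is a proper map $\Quad'\to\mathbf P$. Suppose that $\deg V_+>2g-3$, and let $s'q'=sq$ be another point of the same fiber. Both $s$ and $s'$ factor through $V_-$, and their zero divisors have the same degree. Since $q$ vanishes nowhere, the zero divisor of $s'$ is contained in that of $s$. So the divisors agree, and the fiber is a single point. Therefore $\psi(\mu_*\varphi')(V,sq)\ne0$, and $\mu_*\varphi'$ leaks.

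\subsection{The Jacobi group}

For a rank two bundle $V$, let $\Heis(V)=V\times\det V$ with the product $(v,z)(v',z')=(v+v',z+z'+v\wedge v')$. Put $\mathsf J=\GL_2\ltimes\Heis(\CC^2)$. A point of $\Bun_{\mathsf J}$ is a pair $(V,h)$, where $h$ is a $\Heis(V)$-torsor.

The remaining parabolic subgroup of $G_2$ has $\mathsf J$ as a quotient by a unipotent group. The Klingen parabolic of $\Sp_4$ maps to $\mathsf J$ by an isogeny extending $\Gm\times\SL_2\to\GL_2$. In both cases $\Bun_P\to\Bun_{\mathsf J}$ is smooth and quasi-compact, and its image contains all points with $\deg V$ even. We construct a leaking family with $\det V\simeq\Omega(-2\Delta)$.

Let $\overline{\Hk}\supset\Hk_\Omega$ classify inclusions $V\subset W$ such that $\det W\simeq\Omega$, and $W/V$ is supported on $\Delta$ with length two at each point. Let $Y$ classify $(V\subset W,h)$. The projection $\pi:Y\to\Bun_{\mathsf J}$ is proper. Define a function on $Y$ by
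\[
\theta=\begin{cases}(-1)^{h^0(W)},&\text{if the $\Heis(W)$-torsor induced by $h$ is trivial},\\0,&\text{otherwise}.\end{cases}
\]
The sign is modeled on Lysenko's theta-sheaf \cite{Lys06}. The group law shows that the $\Heis(W)$-torsor given by an adele $(\alpha,\zeta)$ is trivial if and only if there is a rational section $\beta$ of $W$ such that
\begin{equation}\label{eq:trivial}
\alpha+\beta\text{ is integral for $W$}\qquad\text{and}\qquad\sum_{x\in X}\Res_x(\zeta+\beta\wedge\alpha)=0.
\end{equation}

\begin{lemma}\label{l:gauss}
For any family $\gamma$ on $\overline{\Hk}$, the function $\psi(\gamma\theta)-\psi(\gamma)\theta$ is invariant under twisting $h$ by torsors of the center $\det V$.
\end{lemma}

\begin{proof}
Induction from $\Heis(V)$ to $\Heis(W)$ is a smooth map of stacks of torsors, so we may work with $\Heis(W)$-torsors. Smooth-locally on $\overline{\Hk}$, choose an isomorphism $\det W\simeq\Omega$ and a line subbundle $N\subset W$ with $H^0(N)=0$. Then $H^1(W/N)=0$, and $E=H^0(W/N)$ is a vector bundle with dual $H^1(N)$. The connecting map $Q:E\to E^*$ is symmetric, being the cup product with the extension class. Its kernel is $H^0(W)$.

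Torsors induced from $N\times\Omega$ give a smooth cover with coordinates $(a,c)\in E^*\times\AA^1$. Central twists translate $c$. By \eqref{eq:trivial}, with a suitable sign for $c$, the torsor is trivial exactly when $a=Qe$ and $c=\langle a,e\rangle$ for some $e$.

Let $\mathcal X\subset\PP(E\oplus\cO)$ be the family of quadrics
\[
\langle Qe,e\rangle+2z\langle a,e\rangle+cz^2=0.
\]
If $a\notin\operatorname{im}Q$, the rank of this form is $\rk Q+2$. Otherwise it is $\rk Q$ for the trivial torsor and $\rk Q+1$ for the others. A quadric in $\PP^{m-1}$ has Euler characteristic $m$ if its rank is even, and $m-1$ if its rank is odd. Hence the fiberwise Euler characteristic of $\mathcal X$ is $(-1)^{\rk E}\theta$ plus a function independent of $c$.

By properness, it now suffices to show that $\psi(\gamma1_{\mathcal X})-\psi(\gamma)1_{\mathcal X}$ does not depend on $c$. Where $z\ne0$, the equation determines $c$. There $\mathcal X$ is smooth over $\overline{\Hk}$, and the difference vanishes. Near a point with $z=0$, normalize the coordinates by $\langle\eta,e\rangle=1$ for a local section $\eta$ of $E^*$. The new variable $a'=a+cz\eta/2$ removes $c$ from the equation, and $a'=a$ on $z=0$. So both terms are independent of $c$ along $z=0$.
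\end{proof}

Let $\gamma$ be the family of Corollary \ref{c:twolines}, twisted by a square root $\xi$ of $\Omega(-x_0-x_1)$. Pull it back by \eqref{eq:evenmap}, and extend it by zero to $\overline{\Hk}$. The next proposition finishes the proof of Theorem \ref{t:small}.

\begin{proposition}
The bounded family $\pi_*(\gamma\theta)$ on $\Bun_{\mathsf J}$ leaks.
\end{proposition}

\begin{proof}
Take $V=V_+\oplus V_-$ with $\det V=\Omega(-2\Delta)$ and $\deg V_-\ll0$. At each point of $\Delta$, choose a uniformizer $\varpi$ and generators $e_\pm$ of $V_\pm$. For $I\subset\{0,1,2\}$ and $c\in\CC$, let $h_{I,c}$ be given by an adele $(\alpha,\zeta)$ of the following form. The component of $\alpha$ is $\varpi^{-1}e_-$ at $x_i$ for $i\in I$, and zero elsewhere. The total residue of $\zeta$ is $c$. Put
\[
F(c)=\sum_I(-1)^{|I|}\,\pi_*(\psi(\gamma)\theta)(V,h_{I,c}).
\]
If $\psi\pi_*(\gamma\theta)$ vanishes over $V$, then $F$ is constant by Lemma \ref{l:gauss}. We compute $F(0)-F(1)$.

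At $x_i$, the lattice $W$ has one of three forms:
\[
\varpi^{-1}V,\qquad V+\cO\cdot\varpi^{-2}(e_-+fe_+)\ \ (f\in\cO),\qquad V+\cO\cdot(\varpi^{-2}e_++b_i\varpi^{-1}e_-)\ \ (b_i\in\CC).
\]
Since $\deg V_-\ll0$, the section $\beta$ in \eqref{eq:trivial} lies in $H^0(V_+(2\Delta))$, and it can have any polar parts. Note that $e_+\wedge e_-$ has a double zero as a section of $\Omega$. Let $i\in I$. For the first two forms, the integrality condition at $x_i$ is solvable, $\beta$ has at most a simple pole, and $\Res_{x_i}\beta\wedge\alpha=0$. For the third form, it is solvable exactly when $b_i\ne0$. The residue is then $r_i/b_i$ for a fixed constant $r_i\ne0$.

So if $W$ has one of the first two forms at $x_i$, then $\theta$ does not depend on whether $i\in I$. Such $W$ cancel in $F$. The remaining $W$ are parametrized by $(b_0,b_1,b_2)\in\AA^3$. Put $J=\{i:b_i\ne0\}$. Then
\[
h^0(W)=h^0(V_+)+6-|J|,
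\]
and $\theta\neq0$ exactly when $I\subset J$ and $c+\sum_{i\in I}r_i/b_i=0$.

For these $W$, we have $V^\natural=V_+(\Delta)\oplus V_-$. The quotient of $V^\sharp$ by the saturation of $V_+$ is $V_-(x_2)$ if $2\in J$, and $V_-$ otherwise. Call it $N_J\otimes\xi$; the extension splits for degree reasons. In \eqref{eq:evenmap}, the line $\ell_0'$ is generic. For $i=0,1$, the line $\ell_i''$ is spanned by $\varpi^{-1}e_++b_ie_-$, so it is generic exactly when $i\in J$. The line at $x_2$ is generic exactly when $2\notin J$. Corollary \ref{c:twolines} gives
\[
\psi\gamma=\begin{cases}(-1)^{|J|+1}\sigma(N_J),&0\in J,\\0,&0\notin J.\end{cases}
\]

Now integrate over the stratum $\Gm^J$. A term with $I\subsetneq J$ has a free factor $\Gm$ and contributes zero. For $I=J$, induction on $|J|$ gives
\[
\chi\Bigl\{\sum_{i\in J}r_i/b_i=0\Bigr\}-\chi\Bigl\{\sum_{i\in J}r_i/b_i=-1\Bigr\}=(-1)^{|J|}.
\]
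Collecting the signs and writing $N=V_-\otimes\xi^{-1}$, we obtain
\[
F(0)-F(1)=(-1)^{h^0(V_+)+1}\sum_{J\ni0}\sigma(N_J)=\pm2\bigl(\sigma(N)+\sigma(N(x_2))\bigr).
\]
The integral of $\sigma(N)+\sigma(N(x_2))$ over $\Pic^{-n}(X)$ is $z_n+z_{n-1}$. By Lemma \ref{l:count}(ii), $F$ is nonconstant for some $V_-$ of arbitrarily negative degree.
\end{proof}

\section{The non-dualizable cases}\label{s:negative}

\begin{lemma}\label{l:roots}
Suppose that $P\ne G$ does not occur in Theorem \ref{t:main}(i). Then there is a Levi subgroup $L\supset T$, not necessarily standard, such that the parabolic subgroup $P\cap L'$ of $L'=[L,L]$ occurs in Theorem \ref{t:small}.
\end{lemma}

\begin{proof}
The group $L'$ is automatically simply connected, so we only need to find its root system. For $G_2$, take $L=G$.

\textbf{Type $A$.} Either two blocks have size at least two, or an interior block does. Choosing four coordinates gives type $(2,2)$ or $(1,2,1)$.

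In the other types, choose adjacent simple roots $\alpha\in\Phi_M$ and $\beta\notin\Phi_M$. Simple edges of the Dynkin diagram joining roots of a given length are conjugate under the Weyl group.

\textbf{Types $B$, $C$, $F$.} We need a subsystem of type $B_2$ which meets $\Phi_M$ and is not contained in it. We may assume that the rank is at least three. Then $\alpha$ and $\beta$ lie in a subsystem of type $B_3$ or $C_3$. It is the union of three subsystems of type $B_2$ which meet pairwise. If each were contained in $\Phi_M$ or disjoint from it, the same would hold for their union. This is impossible.

\textbf{Types $D$, $E$.} The roots $\alpha$ and $\beta$ lie in a subsystem of type $D_4$. Take its base of positive roots, with central node $\epsilon$ and outer nodes $\delta_1,\delta_2,\delta_3$. The nodes in $\Phi_M$ form a nonempty proper subset $I$. Up to renumbering, one of the following applies, and the listed chain is the base of a subsystem $A_3$ of the stated type.
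\begin{itemize}
\item If $\delta_1,\delta_2\in I$ and $\epsilon\notin I$, take $(\delta_1,\epsilon,\delta_2)$, of type $(2,2)$.
\item If $I=\{\delta_1,\delta_2,\epsilon\}$, take $(\delta_1,\epsilon+\delta_3,\delta_2)$, of type $(2,2)$.
\item If $\epsilon\in I$ and $\delta_2,\delta_3\notin I$, take $(\delta_2,\epsilon,\delta_3)$, of type $(1,2,1)$.
\item If $I=\{\delta_1\}$, take $(\epsilon,\delta_1,\epsilon+\delta_2+\delta_3)$, of type $(1,2,1)$.
\end{itemize}
In all cases the subsystem contains every root in its linear span, so it belongs to a Levi subgroup.
\end{proof}

\begin{theorem}\label{t:negative}
Let $P\ne G$. Outside the cases listed in Theorem \ref{t:main}, the stacks $\Bun_P$, $\oBun_P$ and $\tBun_P$ are leaky.
\end{theorem}

\begin{proof}
\textbf{Case $\Bun_P$.} Combine Lemma \ref{l:roots}, Theorem \ref{t:small} and Lemma \ref{l:levi} with $D=0$.

\textbf{Case $\oBun_P$.} Suppose that $P\subset P'$ and $\Bun_{P'}$ is leaky. Both compactifications are representable and proper over $\Bun_G$ in each degree \cite{BG02}. So the same holds for the forgetful map $\oBun_P\to\oBun_{P'}$. Every $P'$-bundle has a reduction to $P$. Since $\CC$ is uncountable, the images of finitely many degrees cover any bounded subset of $\Bun_{P'}$. By Lemma \ref{l:transfer}(iii), the open preimage of $\Bun_{P'}$ in $\oBun_P$ is leaky.

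It remains to choose $P'$. Outside type $A$, any maximal parabolic subgroup containing $P$ works. In $\SL_n$, we can take $P'$ of type $(j,n-j)$ with $2\le j\le n-2$, unless $P$ has type $(1,n-1)$, $(n-1,1)$ or $(1,n-2,1)$. In the last case, $P'=P$ works for $n\ge4$. What remains is the list (ii).

\textbf{Case $\tBun_P$.} By the previous case, we may assume that $P\ne B$. We recall the strata of $\tBun_P$ from \cite[\S1]{BFGM02}. Let $\lambda$ be an $M$-dominant coweight such that $w_0^M\lambda$ is a sum of simple coroots of $G$, where $w_0^M$ is the longest element of the Weyl group of $M$. Let $\mathcal H^\lambda$ classify modifications of $M$-bundles of type exactly $\lambda$ at each point of $\Delta$. Then $\Bun_P\times_{\Bun_M}\mathcal H^\lambda$ is locally closed in $\tBun_P$. It maps smoothly onto $\mathcal H^\lambda$.

Take $\lambda=2\check\rho_M+k(2\check\rho-2\check\rho_M)$ with $k\gg0$, where $2\check\rho$ and $2\check\rho_M$ are the sums of the positive coroots of $G$ and $M$. The coweight $2\check\rho-2\check\rho_M$ is nonzero, dominant and central in $M$. As $G$ is almost simple, all its coefficients on simple coroots are positive. So $\lambda$ satisfies the condition above.

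We have $\mathcal H^\lambda=\Bun_{M,K}$, where $K$ is the product of the stabilizers of $\varpi^\lambda$ in the three affine Grassmannians. Let $\alpha$ be a simple root of $M$, and let $L$ have roots $\pm\alpha$. Since $\langle\alpha,\lambda\rangle=2$, the group $K'$ consists at each point of the matrices in $\SL_2$ which are triangular modulo $\varpi^2$. Thus $\Bun_{\SL_2,K'}$ maps smoothly onto $\Hk_\cO$. We conclude by Corollary \ref{c:hecke} and Lemma \ref{l:levi}.
\end{proof}

\section{The truncatable cases}\label{s:positive}

A stack is truncatable if it is covered by quasi-compact open substacks with \emph{truncative} complements. Truncativeness of a locally closed substack depends only on the underlying set and is local in the smooth topology. A closed union of truncative locally closed substacks is truncative \cite[\S\S3.6--3.8]{DG15}. We use the contraction principle of \cite[\S5]{DG15} in the following form.

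\begin{proposition}[Drinfeld--Gaitsgory]\label{p:contraction}
Let $S$ be a stack on which $\Gm$ acts by automorphisms of the identity functor. Let $C$ be a closed cone, containing the zero section, in a vector bundle over $S$ on which this $\Gm$ acts by a nontrivial character. Let $C\to Y$ be smooth, and let $Z\subset Y$ be locally closed. If the preimage of $Z$ is the zero section as a set, and it maps onto $Z$, then $Z$ is truncative.
\end{proposition}

\subsection{Flags in a vector bundle}

\begin{proposition}\label{p:flags}
Let $Y$ classify an $\SL_n$-bundle $E$, a rank $r$ bundle $F$ with a complete flag of subbundles of fixed degrees, and a map $s:F\to E$. Then $Y$ is truncatable.
\end{proposition}

\begin{proof}
The map $Y\to\Bun_{\SL_n}$ is quasi-compact. Let $c$ be the least degree of a successive quotient of the flag. For $0\le j\le n$, let $p_E(j)$ be minus the sum of the $j$ smallest Harder--Narasimhan slopes of $E$, counted with multiplicity. It is upper semicontinuous in $E$.

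Choose integers $d_1>\dots>d_n>|c|$ with $d_j-d_{j+1}>2g$, and put $\tau(j)=d_1+\dots+d_j$. The conditions $p_E\le\tau$, for all such choices, define quasi-compact open substacks covering $Y$. We show that their complements are truncative.

Suppose that $p_{E^0}\not\le\tau$, and choose $j$ maximizing $p_{E^0}-\tau$. Then $0<j<n$. The locally closed set
\[
Z=\{E:\ p_E\le p_{E^0},\ p_E(j)=p_{E^0}(j)\}
\]
contains $E^0$ and lies in the complement. By the choice of $j$, the $j$ smallest slopes of any $E\in Z$ are at most $-d_j$, and the others are at least $-d_{j+1}$. The gap exceeds $2g$, so $E=E_+\oplus E_-$ accordingly, with $\rk E_-=j$.

Let $S_0$ be the stack of pairs $(E_+,E_-)$ with these ranks, degrees and slope bounds, with trivialized total determinant, and with $p_{E_+\oplus E_-}\le p_{E^0}$. The extensions $0\to E_-\to E\to E_+\to0$ form a vector bundle $C_0\to S_0$. The map $C_0\to\Bun_{\SL_n}$ is smooth, because $\Ext^1(E_-,E_+)=0$.

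The zero section maps onto $Z$. Conversely, suppose that an extension $E$ lies in $Z$, and write $E=E_+'\oplus E_-'$ as above. Let $k=\rk(E_+'\cap E_-)$. The slope bounds give
\[
\deg E_+=\deg E_+'\le-kd_j+(\deg E_++kd_{j+1}).
\]
Hence $k=0$. So $E_+'\to E_+$ is an isomorphism, and the extension splits.

Finally, $\Hom(F,E_-)=0$, since $-d_j<c$. A map $F\to E$ is therefore the same as a map $\bar s:F\to E_+$ for which the extension class pulls back to zero. Thus $C=Y\times_{\Bun_{\SL_n}}C_0$ is a closed cone in the bundle $\Ext^1(E_+,E_-)$ over the stack $S$ of quadruples $(F,E_+,E_-,\bar s)$. Let $u\in\Gm$ act by $u^{-j}$ on $F$ and $E_+$, and by $u^{n-j}$ on $E_-$. It acts on this bundle by $u^n$. By Proposition \ref{p:contraction}, the preimage of $Z$ in $Y$ is truncative.
\end{proof}

\subsection{The compactification for $\SL_3$}

\begin{proposition}\label{p:sl3}
For $G=\SL_3$, the stack $\oBun_B$ is truncatable.
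\end{proposition}

\begin{proof}
A point is an $\SL_3$-bundle $E$ with nonzero maps $A\xrightarrow{s}E\xrightarrow{s'}A'$, where $A$ and $A'$ are line bundles and $s's=0$. Fix the degrees of $A$ and $A'$. Let $E_1$ be the saturation of $s(A)$, let $E_2=\ker s'$, and put $m_i=\deg E_i$. These functions are upper semicontinuous and bounded below. The open substacks $\{m_1,m_2\le\tau\}$ are quasi-compact.

Take $\tau>2g+|\deg A|+|\deg A'|$. The complement is covered by the sets $Z=\{m_1=m,\ m_2\le m\}$ with $m>\tau$, and by the same sets with $m_1$ and $m_2$ exchanged. By duality, it suffices to treat $Z$.

Let $S$ classify the following data:
\begin{itemize}
\item a nonzero map $A\to E_+$ to a line bundle of degree $m$;
\item a nonzero map $E_-\to A'$ from a rank two bundle, whose kernel has degree at most $0$;
\item a trivialization of $E_+\otimes\det E_-$.
\end{itemize}
The slopes of $E_-$ are at most $|\deg A'|$, so $\Ext^1(E_-,E_+)=0$. The vector bundle $\Ext^1(E_+/A,E_-)$ over $S$ classifies extensions $0\to E_-\to E\to E_+\to0$ together with a lift $s:A\to E$. The map $E_-\to A'$ extends to $E/s(A)$ exactly when the class vanishes in $\Ext^1(E_+/A,A')$. The extension of the map is then unique, since $E_+/A$ is torsion.

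This condition defines a closed cone $C$, a variant of the Zastava spaces of \cite{BFGM02}. It is open in the stack of points of $\oBun_B$ with a rank two subbundle $E_-\subset E$. It is smooth over $\oBun_B$, because $\Ext^1(E_-,E_+)=0$.

On $C$, we have $m_1=m$ exactly when $E_1\to E_+$ is an isomorphism, that is, on the zero section. There $m_2\le m$ holds as well. Every point of $Z$ arises in this way, with $E_+=E_1$ and $E_-\simeq E/E_1$, since $\Ext^1(E/E_1,E_1)=0$. Let $u\in\Gm$ act by $u^{-2}$ on $A$ and $E_+$, and by $u$ on $E_-$ and $A'$. It acts on the vector bundle by $u^3$, so Proposition \ref{p:contraction} applies.
\end{proof}

\begin{theorem}\label{t:positive}
All stacks listed in Theorem \ref{t:main} are truncatable.
\end{theorem}

\begin{proof}
The connected components of $\Bun_B$ are quasi-compact. An open substack of a truncatable stack is truncatable. For $P$ of type $(1,\dots,1,m)$, each component of $\Bun_P$ is open in a stack from Proposition \ref{p:flags} with $r=n-m$: one requires $s$ to be the inclusion of a subbundle. For $P$ of type $(1,n-1)$, the same holds for $\oBun_P$, with $r=1$ and $s\ne0$. This includes $\oBun_B$ for $\SL_2$. Dualizing $E$ reverses the order of the blocks. The remaining case is Proposition \ref{p:sl3}.
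\end{proof}

Together with \eqref{eq:implications} and Theorems \ref{t:criterion} and \ref{t:negative}, this proves Theorem \ref{t:main}.

\end{document}
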